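\documentclass[11pt,a4paper]{scrartcl}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{main}[theo]{Main Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\NDPF}{\mathrm{NDPF}}
\newcommand{\PP}{\mathsf{P}}

\begin{document}
\parindent0pt
\parskip4pt
\title{Matrix units for monoid algebras of projection functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Grensing's explicit isomorphism between the incidence algebra of the product order on subsets and the monoid algebra of projection functors of a linearly oriented quiver of type $A$. It rests on one multiplication rule, which is read off from the relations, and it is valid over every commutative ring. No normal form or enumeration of the monoid is needed. The identification with the monoid of non-decreasing parking functions and the presentation of that monoid are consequences.
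\end{abstract}

\section{Introduction}
Each simple module $S$ of a finite dimensional algebra defines a projection functor, which divides a module by the sum of its submodules isomorphic to $S$. The monoids generated by these functors, taken up to natural isomorphism, were investigated by Grensing in \cite{Grensing}. We consider the path algebra, over any field, of the quiver
\[
Q_n\colon\quad 1\longrightarrow 2\longrightarrow\cdots\longrightarrow n.
\]
We write $\PP_j$ for the projection functor at the vertex $j$ and $\pi_{Q_n}$ for the monoid generated by $\PP_1,\ldots,\PP_n$.

Let $\Po_n$ be the set of subsets of $[n]:=\{1,\ldots,n\}$ with the product order. Thus $K\geq J$ means that $K=\{k_1<\ldots<k_r\}$ and $J=\{j_1<\ldots<j_r\}$ have the same size and that $k_s\geq j_s$ for all $s$. The incidence algebra $\Inc(\Po_n)$ over a commutative unital ring $R$ has a basis $X_{(K,J)}$ indexed by the pairs $K\geq J$. The product $X_{(L,K')}X_{(K,J)}$ is $X_{(L,J)}$ for $K'=K$ and $0$ otherwise. The main theorem of \cite{Grensing} says that
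\[
\Phi\colon \Inc(\Po_n)\longrightarrow R\pi_{Q_n},\qquad X_{(K,J)}\longmapsto f_K\,p_{(K,J)}\,f_J
\]
is an isomorphism of algebras, for certain recursively defined elements $f_J$ and certain monomials $p_{(K,J)}$. We recall these in section 3, where we prove the theorem for this same map and for every $R$ (Main Theorem \ref{main}).

The monoid $\pi_{Q_n}$ turns out to be the monoid $\NDPF_{n+1}$ of non-decreasing parking functions, also called the Catalan monoid. That its algebra over a field is an incidence algebra goes back to Hivert and Thi\'ery \cite{HT}; see also \cite{DHST} and \cite[Theorem 17.25]{Steinberg}. The simplest earlier proof we know is due to Margolis and Steinberg \cite{MS}. It works over every $R$ and was generalised by Stein \cite{Stein}. They start from the known bijection between the Catalan monoid and the pairs $K\geq J$, send each function to a sum over its partial cross-sections, and refine the order so that the resulting matrix becomes unitriangular. This gives an isomorphism for the monoid of functions. To reach Grensing's theorem from there, one still has to show that the functors satisfy all relations of the functions, and to analyse the map $\Phi$.

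Our argument is about as long as that of \cite{MS} alone and proves the whole theorem. It dispenses with the bijection, the triangularity and the completeness of the relations. Instead we write down elements $x_{(K,J)}$ as products of generators $p_j$ and their complements $q_j=1-p_j$, and observe that each $q_j$ fixes such an element, kills it, or sends it to the negative of another one (Theorem \ref{rule}). The essential case is the identity
\[
q_1\cdot q_2p_1=-q_1p_2p_1,
\]
which only expresses $q_1p_1=0$. This rule shows at once that $\Phi(X_{(K,J)})=x_{(K,J)}$, that $\Phi$ is multiplicative and that it is onto. For injectivity we look at one coefficient. The presentation of the Catalan monoid \cite{Solomon} and its identification with $\pi_{Q_n}$ \cite{Grensing} then come out as Corollary \ref{presentation}.

Several ingredients are known, and we include their short proofs. The relations in section 2 are from \cite{Grensing}, as are the ideas of following chains in $\Po_n$ and of separating monomials by their action on injective modules. Up to conventions, the idempotents $e_J$ in section 3 are those of Kudryavtseva and Mazorchuk for Kiselman's semigroup \cite{KM}. Idempotents of this kind also appear in \cite{DHST}, and they are used in \cite{ARS} to present the algebra of the stylic monoid by a quiver.

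\section{Relations}
We work with a monoid $M$ generated by elements $p_1,\ldots,p_n$ and require only two properties:
\begin{itemize}
\item[(M1)] We have $p_i^2=p_i$ and $p_ip_{i+1}p_i=p_{i+1}p_ip_{i+1}=p_ip_{i+1}$, and $p_ip_j=p_jp_i$ for $|i-j|>1$.
\item[(M2)] $M$ acts from the left on $\{0,1,\ldots,n\}$ so that $p_j$ sends $j$ to $j-1$ and fixes all other points.
\end{itemize}
The relations in (M1) are not assumed to be defining. We regard $\NDPF_{n+1}$ as the monoid of order preserving self-maps $h$ of $\{0,\ldots,n\}$ with $h(i)\leq i$ for all $i$.

\begin{prop}\label{examples}
The monoid $\pi_{Q_n}$ with $p_j=\PP_j$ satisfies (M1) and (M2). So does $\NDPF_{n+1}$, with the maps described in (M2) as generators.
\end{prop}
\begin{proof}
Let $V=(V_1\to\cdots\to V_n)$ be a representation and put $V_{n+1}=0$. The functor $\PP_j$ divides $V_j$ by $\ker(V_j\to V_{j+1})$ and keeps the other spaces. Two composites of such functors are naturally isomorphic if they divide every $V$ by the same subrepresentation. This is clearly so for $\PP_i^2$ and $\PP_i$, and for $\PP_i\PP_j$ and $\PP_j\PP_i$ if $|i-j|>1$. Each of the three remaining composites in (M1) divides $V_i$ and $V_{i+1}$ by the kernels of their maps to $V_{i+2}$. For (M2) let $I_i$, $0\leq i\leq n$, be one-dimensional at the vertices $1,\ldots,i$, with identity maps between them, and zero elsewhere. Then $\PP_jI_j\cong I_{j-1}$, and $\PP_jI_i\cong I_i$ for $i\neq j$.

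In particular the maps in (M2) satisfy (M1). To see that they generate $\NDPF_{n+1}$, take $h\neq\mathrm{id}$ and the largest $i$ with $h(i)<i$. Then $j:=h(i)+1$ is not a value of $h$. Raising the value at $i$ to $j$ gives $h'\in\NDPF_{n+1}$ with $h=p_jh'$, and we conclude by downward induction on the sum of the values.
\end{proof}

From now on $M$ is any monoid with (M1) and (M2). We put $\A:=RM$ and $q_j:=1-p_j$. Let $\A_{<j}$ and $\A_{>j}$ be the unital subalgebras generated by the $p_i$ with $i<j$ and with $i>j$ respectively.

\begin{lem}\label{zero}
For $a\in\A_{<j}$ and $b\in\A_{>j}$ we have $q_j\,a\,p_j=0$ and $p_j\,b\,q_j=0$.
\end{lem}
\begin{proof}
For $i<j$ we have $p_ip_j=p_jp_ip_j$, hence $ap_j\in p_j\A$. For $i>j$ we have $p_jp_i=p_jp_ip_j$, hence $p_jb\in\A p_j$.
\end{proof}

\section{The monoid algebra as an incidence algebra}
We collect the definitions and statements here and give the proofs in subsections 3.1--3.3.

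The following elements are those of \cite[Section 5]{Grensing}. Let $0\leq m\leq n$. Put $y^{(m)}_0:=1$, and $y^{(m)}_k:=0$ for $k>m$. For $1\leq k\leq m$ and $\emptyset\neq J\subseteq[m]$ put
\[
y^{(m)}_k:=q_m\,y^{(m-1)}_k+y^{(m-1)}_{k-1}\,p_m,\qquad
g^{(m)}_J:=\begin{cases}
q_m\,g^{(m-1)}_J&\text{if } m\notin J,\\
p_m&\text{if } J=\{m\},\\
g^{(m-1)}_{J\setminus\{m\}}\,p_m&\text{otherwise.}
\end{cases}
\]
With $z_k:=y^{(n)}_k-y^{(n)}_{k+1}$ let $f_\emptyset:=z_0$ and $f_J:=g^{(n)}_Jz_{|J|}$ for $J\neq\emptyset$. For $K\geq J$, with elements numbered as in the introduction, let
\[
p_{(K,J)}:=(p_{k_1}p_{k_1-1}\cdots p_{j_1})\,(p_{k_2}p_{k_2-1}\cdots p_{j_2})\cdots(p_{k_r}p_{k_r-1}\cdots p_{j_r}).
\]
Empty products are $1$. Note that $p_{(J,J)}=p_{j_1}\cdots p_{j_r}$.

We calculate with the following elements instead. Let $u_K$ be the product of the $q_c$ with $c\in[n]\setminus K$, the indices decreasing from left to right, and put
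\[
x_{(K,J)}:=u_K\,p_{(K,J)},\qquad e_J:=x_{(J,J)}.
\]

\begin{theo}\label{idempotents}
The $e_J$ with $J\subseteq[n]$ are pairwise orthogonal idempotents with sum $1$, and $f_J=e_J$.
\end{theo}

We call $j$ \emph{movable in $K$} if $j\in K$ and $j+1\in[n]\setminus K$. Replacing $j$ by $j+1$ is then called a \emph{move}, and the resulting set is denoted by $K^j$. Clearly $K^j\geq K$.

\begin{theo}\label{rule}
For $K\geq J$ and $j\in[n]$ we have
\[
q_j\,x_{(K,J)}=\begin{cases}
x_{(K,J)}&\text{if } j\notin K,\\
-x_{(K^j,J)}&\text{if $j$ is movable in $K$},\\
0&\text{otherwise.}
\end{cases}
\]
\end{theo}

\begin{main}\label{main}
Let $R$ be a commutative unital ring and let $M$ satisfy (M1) and (M2), for instance $M=\pi_{Q_n}$ or $M=\NDPF_{n+1}$. Then the $R$-linear map
\[
\Phi\colon\Inc(\Po_n)\longrightarrow RM,\qquad X_{(K,J)}\longmapsto f_K\,p_{(K,J)}\,f_J
\]
is an isomorphism of algebras. Moreover $\Phi(X_{(K,J)})=x_{(K,J)}$.
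\end{main}

Let $\widetilde M$ be the monoid presented by (M1). It maps onto $M$ and so inherits (M2). The induced map $\mathbb{Z}\widetilde M\to\mathbb{Z}M$ is compatible with the two isomorphisms $\Phi$, hence bijective. We therefore obtain:

\begin{cor}\label{presentation}
The relations (M1) are defining for both $\pi_{Q_n}$ and $\NDPF_{n+1}$. These monoids are isomorphic, and their order is the number of pairs $K\geq J$ in $\Po_n$.
\end{cor}

\subsection{Proof of Theorem \ref{idempotents}}
For $J\subseteq[m]$ define $e^{(m)}_J$ like $e_J$, with $m$ in place of $n$. Then $e^{(0)}_\emptyset=1$, and for $J\subseteq[m-1]$ we have
\begin{equation}\label{recursion}
e^{(m)}_J=q_m\,e^{(m-1)}_J,\qquad e^{(m)}_{J\cup\{m\}}=e^{(m-1)}_J\,p_m.
\end{equation}
For $a,a'\in\A_{<m}$ Lemma \ref{zero} gives
\[
(q_ma)(q_ma')=q_maa',\qquad (ap_m)(a'p_m)=aa'p_m,\qquad (q_ma)(a'p_m)=0=(ap_m)(q_ma').
\]
As $q_m+p_m=1$, it follows by induction on $m$ that the $e^{(m)}_J$ are pairwise orthogonal idempotents with sum $1$. Next we have
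\[
y^{(m)}_k=\sum_{L\subseteq[m],\ |L|\geq k}e^{(m)}_L,\qquad
g^{(m)}_J=\sum_{L\subseteq[\min J-1]}e^{(m)}_{L\cup J}.
\]
Indeed, the first sum is $1$ for $k=0$ and $0$ for $k>m$, the second is $p_m$ for $J=\{m\}$, and by \eqref{recursion} both obey the defining recursions. So $z_k$ is the sum of the $e_L$ with $|L|=k$. In particular $f_\emptyset=e_\emptyset$. For $J\neq\emptyset$ the only summand common to $g^{(n)}_J$ and $z_{|J|}$ is $e_J$, whence $f_J=e_J$.\qed

\subsection{Proof of Theorem \ref{rule}}
If $j\notin K$, then $u_K\in\A_{>j}\,q_j\,\A$. Thus $p_ju_K=0$ by Lemma \ref{zero}, which is the first case.

Now let $j=k_s\in K$. The $s$-th bracket of $p_{(K,J)}$ begins with $p_j$. The brackets before it lie in $\A_{<j}$, whose elements commute with $p_{j+1}$. Together with Lemma \ref{zero} this yields
\begin{align}
p_j\,p_{(K,J)}&=p_{(K,J)}&&\text{for } j\in K,\label{fix}\\
p_{j+1}\,p_{(K,J)}&=p_{(K^j,J)}&&\text{for $j$ movable in $K$.}\label{move}
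\end{align}
Let $a$ be the part of the product $u_K$ with indices below $j$, and $b$ the part with indices above $j+1$. Then $q_j$ commutes with $b$, and $q_j\,a\,p_{(K,J)}=0$ by \eqref{fix} and Lemma \ref{zero}. If $j$ is not movable, then $u_K=ba$ and so $q_jx_{(K,J)}=0$. If $j$ is movable, then $u_K=bq_{j+1}a$ and $u_{K^j}=bq_ja$, so that
\[
q_j\,x_{(K,J)}=b\,q_j(1-p_{j+1})\,a\,p_{(K,J)}=-b\,q_j\,a\,p_{j+1}\,p_{(K,J)}=-x_{(K^j,J)}
\]
by \eqref{move}.\qed

\subsection{Proof of the Main Theorem \ref{main}}
Every $K\geq J$ arises from $J$ by a sequence of moves. For if $K\neq J$ and $s$ is minimal with $k_s>j_s$, then $k_s-1\in[n]\setminus K$, and lowering $k_s$ by one gives a set which is still $\geq J$. Hence Theorem \ref{rule} provides for each pair $L\geq K$ a product $w$ of elements $-q_j$ such that
\begin{equation}\label{transport}
x_{(L,J)}=w\,x_{(K,J)}\quad\text{for all } J\leq K,\qquad\text{in particular}\quad x_{(L,K)}=w\,e_K.
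\end{equation}
So $x_{(K,J)}\in\A e_J$ for all $K\geq J$. By \eqref{fix} we also have $x_{(K,J)}=u_K\,p_{(K,K)}\,p_{(K,J)}=e_K\,p_{(K,J)}$. With Theorem \ref{idempotents} we get
\begin{equation}\label{corner}
x_{(K,J)}=e_K\,p_{(K,J)}\,e_J=\Phi(X_{(K,J)}).
\end{equation}

\textit{$\Phi$ is a homomorphism.} We have $\Phi(1)=\sum_Je_J=1$. By \eqref{corner} the product $x_{(L,K')}\,x_{(K,J)}$ vanishes for $K'\neq K$, and by \eqref{transport}
\[
x_{(L,K)}\,x_{(K,J)}=w\,e_K\,x_{(K,J)}=w\,x_{(K,J)}=x_{(L,J)}.
\]

\textit{$\Phi$ is surjective.} The $q_j$ generate $\A$, so the image is a left ideal by Theorem \ref{rule}. It contains $1$.

\textit{$\Phi$ is injective.} The elements $x_{(K,J)}$ lie in different summands of $\A=\bigoplus_{K,J}e_K\A e_J$. It is therefore enough to show that the basis element $p_{(K,J)}\in M$ has coefficient $1$ in $x_{(K,J)}$. Multiplying out $u_K$, we obtain $p_{(K,J)}$ and further terms $\pm\,v\,p_c\,p_{(K,J)}$ with $v\in M$ and $c\in[n]\setminus K$. We compare them in the action (M2).

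The monomial $p_{(J,J)}$ fixes $[n]\setminus J$ pointwise, and if $j$ is movable in a set $H$, then $p_{j+1}$ maps $[n]\setminus H$ onto $[n]\setminus H^j$. Following a sequence of moves from $J$ to $K$, we see from \eqref{move} that $p_{(K,J)}$ maps $[n]\setminus J$ onto $[n]\setminus K$. Thus $p_{(K,J)}(i)=c$ for some $i$. No element of $M$ increases a point, so $v\,p_c\,p_{(K,J)}(i)\leq c-1$. Hence $v\,p_c\,p_{(K,J)}\neq p_{(K,J)}$.\qed

\end{document}
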